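\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\IN}{\mathbb{N}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\Kfour}{\mathrm{K4}}
\newcommand{\Sfour}{\mathrm{S4}}
\newcommand{\Sfive}{\mathrm{S5}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\EXPSPACE}{\mathrm{EXPSPACE}}
\newcommand{\NEXPTIME}{\mathrm{NEXPTIME}}
\newcommand{\subf}{\mathrm{sf}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\suc}{\mathrm{succ}}
\newcommand{\zero}{\mathrm{zero}}
\newcommand{\step}{\mathrm{step}}
\newcommand{\grid}{\mathrm{grid}}
\newcommand{\lev}{\mathit{lev}}
\newcommand{\dig}{\mathit{dig}}
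\newcommand{\car}{\mathit{car}}
\newcommand{\bit}{\mathit{bit}}
\newcommand{\pt}{\mathit{pt}}
\newcommand{\refl}{\mathit{refl}}
\newcommand{\val}{\mathit{val}}
\newcommand{\all}{\mathit{all}}
\newcommand{\acc}{\mathit{acc}}
\newcommand{\Trees}{\mathcal{T}}

\title{$\EXPSPACE$-Completeness of Intuitionistic Logic with One Variable, and the Complexity of Products of Transitive Modal Logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The one-variable fragment of intuitionistic predicate logic, also called $\mathrm{MIPC}$ or $\mathrm{IS5}$, has been known to be decidable since the 1960s. We show that it is $\EXPSPACE$-complete. With the same method we determine the complexity of all products of $\Kfour$, $\Sfour$ and their extensions by a bound on the depth. If both factors have finite depth and the smaller depth is $d$, then satisfiability is $d$-$\NEXPTIME$-complete. If one factor has depth $d$ and the other one has unbounded depth, then it is $d$-$\EXPSPACE$-complete. The known results on $\Sfive\times\Sfive$, $\Kfour\times\Sfive$ and $\Sfour\times\Sfive$ form the first level of this hierarchy, and the undecidable logic $\Sfour\times\Sfour$ is its limit.
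\end{abstract}

\bigskip

\noindent{\bf Keywords:}
intuitionistic predicate logic, one-variable fragment, bimodal product logics, satisfiability problem, $\EXPSPACE$-completeness

\section{Introduction}

Two classical results fix the cost of reasoning about one transitive relation. The modal logics $\Kfour$ and $\Sfour$ are $\PSPACE$-complete \cite{Ladner}, and so is intuitionistic propositional logic \cite{Statman}. This article determines the cost of adding a second dimension to these logics. In the intuitionistic case the second dimension is an individual variable. In the modal case it is a second transitive relation, which is combined with the first one in a product. We prove the following two theorems.

\begin{theorem}\label{thm:int}
The one-variable fragment of intuitionistic predicate logic is $\EXPSPACE$-complete. So is the one-variable fragment of the logic of constant domains.
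\end{theorem}

For $1\leq d\leq\infty$ let $\Kfour_d$ be the class of transitive frames of depth at most $d$, and let $\Sfour_d$ be the class of preorders of depth at most $d$. Thus $\Kfour_\infty$, $\Sfour_\infty$ and $\Sfour_1$ are the frame classes of $\Kfour$, $\Sfour$ and $\Sfive$.

\begin{theorem}\label{thm:products}
Let $X,Y\in\{\Kfour,\Sfour\}$ and $1\leq d<\infty$. The satisfiability problem of the product $X_c\times Y_d$ is
\begin{enumerate}
\item $d$-$\NEXPTIME$-complete if $d\leq c<\infty$,
\item $d$-$\EXPSPACE$-complete if $c=\infty$.
\end{enumerate}
\end{theorem}

The two factors of a product can be exchanged. So the only case that Theorem~\ref{thm:products} leaves out is $c=d=\infty$, and this case is undecidable by a theorem of Gabelaia, Kurucz, Wolter and Zakharyaschev \cite{GKWZ05}.

Let us review what was known. Prior \cite{Prior} introduced the intuitionistic modal logic now called $\mathrm{MIPC}$ or $\mathrm{IS5}$, and Bull \cite{Bull} showed that it is the one-variable fragment of intuitionistic predicate logic. It is decidable \cite{Mints,Ono}, whereas the two-variable fragment is not \cite{KKZ}. For recent work on the decidability of its relatives $\mathrm{IS4}$ and $\mathrm{IK4}$ see \cite{GKMS,Piazza}. To our knowledge the complexity of $\mathrm{MIPC}$ had not been determined. With Theorem~\ref{thm:int} the finite-variable fragments of intuitionistic logic are classified: $\PSPACE$-complete without variables, $\EXPSPACE$-complete with one variable, and undecidable with more.

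Marx \cite{Marx} proved that $\Sfive\times\Sfive$ is $\NEXPTIME$-complete and asked about $\Sfour\times\Sfive$. Hertling and Krommes \cite{HK1,HK2} answered his question by proving that $\Kfour\times\Sfive$ and $\Sfour\times\Sfive$ are $\EXPSPACE$-complete. These results belong to the level $d=1$ of Theorem~\ref{thm:products}. For $d\geq2$ decidability can be derived from that of $\Kfour\times\mathrm{K}$, see \cite[Chapter 6]{book}, and it is the exact complexity that is new. The closest earlier results are the nonelementary lower bounds of G\"oller, Jung and Lohrey \cite{GJL} for products with $\mathrm{K}$, and the hierarchies of Halpern and Vardi \cite{HV} for knowledge and discrete time.

The upper bound in Theorem~\ref{thm:int} follows from \cite{HK1} by G\"odel's translation. The lower bound of \cite{HK2} does not transfer in this way. It passes information between elements through formulas that have the same truth value for all elements and change this value exponentially often. In an intuitionistic model a closed formula stays true once it is true. So the closed subformulas of a given formula change only linearly often along a chain of worlds, and yet they are the only link between different elements. We overcome this by letting the elements communicate through the set of maximal worlds that are still accessible. This set can shrink exponentially often. The same device yields the space lower bounds in Theorem~\ref{thm:products}.

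Section~\ref{sec:def} defines the logics. Section~\ref{sec:overview} states the lower bounds in a stronger form and outlines the proofs, which occupy the remaining sections.

We close the introduction with the complexity classes that we need. Let $\exp_0(n):=n$ and $\exp_{k+1}(n):=2^{\exp_k(n)}$.
\begin{itemize}
\item $d$-$\NEXPTIME$ consists of the languages accepted nondeterministically in time $\exp_d(q(n))$ for some polynomial $q$.
\item $d$-$\EXPSPACE$ consists of the languages decided in space $\exp_d(q(n))$ for some polynomial $q$. Equivalently, they are accepted by alternating machines in time $\exp_d(q(n))$ for some polynomial $q$ \cite{CKS}.
\end{itemize}
The prefix is omitted for $d=1$. Hardness always refers to logspace reductions.

\section{Definition of the Logics}\label{sec:def}

\subsection{Intuitionistic Logic with One Variable}

\emph{One-variable formulas} are built from $\bot$, propositional letters and unary atoms $P(x)$ by means of $\wedge$, $\vee$, $\to$, $\forall x$ and $\exists x$. We write $\neg\psi$ for $\psi\to\bot$.

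\begin{definition}[Kripke Models]
A \emph{Kripke model} consists of a preordered set $(W,\leq)$ of worlds, nonempty domains $D_w$ with $D_w\subseteq D_v$ for $w\leq v$, and an interpretation of the atoms such that an atom true at $w$ is true at all $v\geq w$. For $j\in D_w$ the relation $w\models\psi[j]$ is defined classically at $w$ for $\bot$, $\wedge$, $\vee$ and $\exists x$, and by
\[\begin{array}{lcl}
w\models(\psi\to\chi)[j] &:\iff& \text{for all } v\geq w,\ v\models\psi[j] \text{ implies } v\models\chi[j],\\
w\models(\forall x\,\psi)[j] &:\iff& \text{for all } v\geq w \text{ and } j'\in D_v,\ v\models\psi[j'].
\end{array}\]
A formula is \emph{valid} if it holds for all elements at all worlds of all Kripke models. A model has a \emph{constant domain} if all $D_w$ are equal.
\end{definition}

The two fragments in Theorem~\ref{thm:int} are the set of valid formulas and the set of formulas that hold in all models with a constant domain. Neither notion is affected if each propositional letter is replaced by $\forall x\,P(x)$ with a new letter $P$.

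\subsection{Products of Modal Logics}

\emph{Bimodal formulas} are built from $\bot$ and propositional variables by means of $\neg$, $\wedge$, $\Box_1$ and $\Box_2$. The other connectives and $\Diamond_1,\Diamond_2$ are the usual abbreviations, and $\subf(\varphi)$ is the set of subformulas of $\varphi$.

\begin{definition}[Product Frames]
The \emph{product} of two frames $(W_1,R_1)$ and $(W_2,R_2)$ has the set of points $W_1\times W_2$. At a point $(x,y)$ the operator $\Box_1$ ranges over the points $(x',y)$ with $xR_1x'$, and $\Box_2$ ranges over the points $(x,y')$ with $yR_2y'$. A formula is \emph{satisfiable in $\mathcal{C}_1\times\mathcal{C}_2$} if it is true, under some valuation, at some point of the product of a frame in $\mathcal{C}_1$ and a frame in $\mathcal{C}_2$.
\end{definition}

A transitive frame has \emph{depth at most $d$} if there are no points $y_0,\ldots,y_d$ such that $y_iRy_{i+1}$ and not $y_{i+1}Ry_i$ for all $i<d$. The \emph{cluster} of $y$ consists of $y$ and all $z$ with $yRz$ and $zRy$. A \emph{tree order} is the reflexive and transitive closure of the child relation of a rooted tree. By $\Trees_d$ we denote the class of rooted trees, with the child relation itself, in which all nodes have distance at most $d$ from the root.

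Passing to a generated subframe or to a p-morphic preimage of one factor, in particular unravelling it, preserves satisfiability. We also use the following special case of a theorem of Gabbay and Shehtman \cite[Theorem 7.12]{GS}.

\begin{lemma}\label{lem:GS}
Let $\mathcal{X}$ be the class of all frames or the class of all transitive frames. Let $(W,R_1,R_2)$ be a bimodal frame with $(W,R_1)\in\mathcal{X}$ and $R_1\circ R_2=R_2\circ R_1$, in which $wR_1u$ and $wR_2v$ imply that there is a point $z$ with $uR_2z$ and $vR_1z$. Then every formula satisfiable in this frame is satisfiable in the product of a frame in $\mathcal{X}$ and some frame.
\end{lemma}

\section{Stronger Lower Bounds and an Overview of the Proofs}\label{sec:overview}

Our reductions apply to whole intervals of logics.

\begin{theorem}\label{thm:lower}
\begin{enumerate}
\item Let $\Lambda$ be a set of one-variable formulas that contains all valid formulas. Suppose that its members hold in all Kripke models with a constant domain and a greatest world. Then $\Lambda$ is $\EXPSPACE$-hard, even for formulas built from unary atoms by $\wedge$, $\vee$, $\to$ and $\forall x$.
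\item Let $d\geq1$, and let $\mathcal{C}_1,\mathcal{C}_2$ be classes of transitive frames such that $\mathcal{C}_2$ contains all finite preorders of depth at most $d$. Then satisfiability in $\mathcal{C}_1\times\mathcal{C}_2$ is
\begin{enumerate}
\item $d$-$\NEXPTIME$-hard if $\mathcal{C}_1$ contains these preorders as well,
\item $d$-$\EXPSPACE$-hard if $\mathcal{C}_1$ contains all finite tree orders.
\end{enumerate}
\end{enumerate}
\end{theorem}

The first part covers, for example, the extensions of intuitionistic logic by any of the constant domain axiom, the weak law of the excluded middle, and the double negation shift. The proofs are arranged as follows.
\begin{itemize}
\item In Section~\ref{sec:clauses} we describe an alternating computation by a very large but very regular set of intuitionistic propositional formulas. This is a succinct form of Statman's reduction \cite{Statman}.
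\item In Section~\ref{sec:int} we express this set with one individual variable. Each element takes care of the formulas for one cell of the computation table. An atom counts as false as long as a maximal world carrying its name, called an \emph{exit}, is accessible.
\item In Section~\ref{sec:numbers} we show that depth $d$ suffices to store and compare $d$-fold exponential numbers in a product frame. In Section~\ref{sec:lower} we use these numbers to label exits and tiles.
\item In Section~\ref{sec:tableaux} we replace factors of finite depth by trees and define tableaux. Section~\ref{sec:algorithms} contains the algorithms. The one for unbounded depth extends the algorithm of \cite{HK1} from sets of types to nested sets of types.
\end{itemize}

\section{Describing Computations by Clause Systems}\label{sec:clauses}

\begin{definition}[Clause Systems]
A \emph{clause system} consists of a finite set of \emph{names}, a finite set of \emph{global atoms} that includes a \emph{goal} $g$, and a finite set of \emph{schemata}. A schema is a pair $(\kappa,\theta)$. Here $\kappa$ is a Boolean combination of the conditions $t=0$ and $p=0$. The formula $\theta$ is built by $\wedge$ and $\to$ from global atoms and expressions $A(t-\delta,p-\varepsilon)$, where $A$ is a name and $\delta,\varepsilon\in\{0,1\}$.

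Let $M\geq2$. An \emph{$M$-instance} of the schema arises by inserting into $\theta$ a pair $(t,p)\in\IZ_M^2$ that satisfies $\kappa$. It is a propositional formula in the global atoms and the \emph{local atoms} $A(t',p')$, where $(t',p')\in\IZ_M^2$. An \emph{$M$-countermodel} is a propositional Kripke model with a least world, at which all $M$-instances hold and $g$ fails.
\end{definition}

\begin{proposition}\label{prop:clauses}
Let $d\geq1$ and $L\in d\text{-}\EXPSPACE$. From a string $z$ one can compute in logarithmic space a number $n$ in unary and a clause system with the following properties, where $M:=\exp_d(n)$.
\begin{enumerate}
\item If $z\in L$, then there is no $M$-countermodel.
\item If $z\notin L$, then there is an $M$-countermodel on a finite tree order.
\item Implications in the schemata are nested at most twice.
\end{enumerate}
\end{proposition}

\begin{proof}
Take an alternating machine for $L$ that works in $d$-fold exponential time and alternates strictly between binary universal and binary existential choices. Consider a deterministic one-tape machine that has $z$ in its finite control, finds two bits $a_p,b_p$ in each cell $p$, and simulates the alternating machine with the choices $a_0,b_0,a_1,b_1,\ldots$. If $n$ is a sufficiently large polynomial in $|z|$, then it needs fewer than $M$ steps and cells.

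Its computation table is a function on $\IZ_M^2$ with values in an alphabet of polynomial size. The entry at $(0,p)$ is a symbol $\iota(a_p,b_p)$ for $p\neq0$ and a symbol $\iota_0(a_0,b_0)$ for $p=0$. For $t\neq0$ the entry at $(t,p)$ is obtained by a local rule $f$ from the entries at $(t-1,p-1)$, $(t-1,p)$ and $(t-1,p+1)$. Consider the game in whose round $p=0,\ldots,M-1$ the universal player chooses $a_p$ and then the existential player chooses $b_p$. The latter wins if the table contains an accepting symbol. He has a winning strategy if $z\in L$, and otherwise his opponent has one.

The global atoms are $g$ and $\acc$. The names are $G$, $S_\sigma$ and $Q_{\sigma\sigma'}$ for symbols $\sigma,\sigma'$. The schemata are listed below, with the conditions $\kappa$ on the right. Here $\beta$ ranges over the four functions from $\{0,1\}$ to $\{0,1\}$.
\begin{align}
&\textstyle\bigwedge_{a\in\{0,1\}}\bigl(S_{\iota_0(a,\beta(a))}(t,p)\to G(t,p)\bigr)\ \to\ g && (t=0,\ p=0),\label{C1}\\
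&\textstyle\bigwedge_{a\in\{0,1\}}\bigl(S_{\iota(a,\beta(a))}(t,p)\to G(t,p)\bigr)\ \to\ G(t,p-1) && (t=0,\ p\neq0),\label{C2}\\
&S_\sigma(t,p-1)\wedge S_{\sigma'}(t,p)\ \to\ Q_{\sigma\sigma'}(t,p),\label{C3}\\
&Q_{\sigma\sigma'}(t-1,p-1)\wedge S_{\sigma''}(t-1,p)\ \to\ S_{f(\sigma,\sigma',\sigma'')}(t,p-1) && (t\neq0),\label{C4}\\
&S_\sigma(t,p)\to\acc \quad\text{for accepting }\sigma,\label{C5}\\
&\acc\to G(t,p).\label{C6}
\end{align}

Let $z\in L$, and assume that there is a countermodel. We apply \eqref{C1} and then \eqref{C2} for $p=1,\ldots,M-1$. Each time we take for $\beta$ the answers of the winning strategy in the play constructed so far. The step for $p$ leads to a world at which an input atom for cell $p$ holds and $G(0,p)$ fails, and this atom determines the next round of the play. At the last world the whole first row of a winning play holds, and $G(0,M-1)$ fails. By \eqref{C3} and \eqref{C4} the atoms for all entries of the table hold there. This contradicts \eqref{C5} and \eqref{C6}.

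Let $z\notin L$. As worlds we take the partial plays with $k\in\{0,\ldots,M\}$ complete rounds in which the universal player follows his winning strategy. They are ordered by extension. At a play with $k$ rounds,
\begin{itemize}
\item $g$ holds iff $k\geq1$, the atom $G(t,p)$ holds iff $k\geq p+2$, and $\acc$ fails,
\item an atom named $S_\sigma$ or $Q_{\sigma\sigma'}$ holds iff it can be derived by \eqref{C3} and \eqref{C4} from the $k$ input atoms of the play.
\end{itemize}
Then \eqref{C3}, \eqref{C4} and \eqref{C6} hold. Every partial play extends to a complete one whose table has no accepting symbol, so \eqref{C5} holds. Finally, the conclusion of the instance of \eqref{C1} or \eqref{C2} for $p$ fails only if $k\leq p$. In that case there is a later play with $p+1$ rounds whose last round has the form $(a,\beta(a))$. This play refutes the premise.
\end{proof}

\section{The Complexity of Intuitionistic Logic with One Variable}\label{sec:int}

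\subsection{The Reduction}

Fix $L\in\EXPSPACE$ and a string $z$. Take $n$, $M=2^n$ and the clause system from Proposition~\ref{prop:clauses}. We identify pairs $(t,p)\in\IZ_M^2$ with strings of $2n$ bits.

The propositional letters are the global atoms, a letter $h$, a letter $q_A$ for each name $A$, and letters $q_1,\ldots,q_{2n}$. For a local atom $a=A(t,p)$ let $\pi_a$ be the conjunction of $q_A$ and the literals $q_i$ or $\neg q_i$ that spell the bits of $(t,p)$. We put
\[ \alpha_a:=h\vee\neg\pi_a . \]
These exponentially many formulas will play the role of the local atoms.

The unary letters are $P_1,\ldots,P_{2n}$ and $N_1,\ldots,N_{2n}$, and $N_{2n+1}(x)$ stands for $g$. An element $j$ \emph{has the label} $(t,p)$ at $w$ if $w\models P_i[j]$ for all bits $i$ of $(t,p)$ that are $1$, and $w\models\neg P_i[j]$ for the others. It then has this label at all later worlds as well.

There are Boolean formulas $\gamma_i^{\delta\varepsilon}(x)$ and $\kappa(x)$ of polynomial size in the atoms $P_1(x),\ldots,P_{2n}(x)$ that compute from $(t,p)$ the $i$-th bit of $(t-\delta,p-\varepsilon)$ and the truth value of the condition $\kappa$. For a schema $(\kappa,\theta)$ let $\theta(x)$ result from $\theta$ by replacing each $A(t-\delta,p-\varepsilon)$ with
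\[ h\vee\neg\Bigl(q_A\wedge\bigwedge_{i=1}^{2n}\bigl(q_i\leftrightarrow\gamma_i^{\delta\varepsilon}(x)\bigr)\Bigr). \]
For a labelled element every Boolean formula in the $P_i$ is equivalent to $\top$ or to $\bot$, according to its classical value. Hence:
\begin{equation}\label{eq:instance}
\parbox{0.85\textwidth}{If $j$ has the label $(t,p)$ at $w$, then $\theta[j]$ is equivalent at $w$ to the instance of $\theta$ for $(t,p)$ with each local atom $a$ replaced by $\alpha_a$.}
\end{equation}
Let $\Gamma$ be the conjunction of the following formulas, for $1\leq i\leq2n$ and all schemata $(\kappa,\theta)$:
\begin{align}
&(\forall x\,N_1(x))\to g,\label{A1}\\
&\forall x\,\Bigl(\bigl((P_i(x)\to N_{i+1}(x))\vee(\neg P_i(x)\to N_{i+1}(x))\bigr)\to N_i(x)\Bigr),\label{A2}\\
&\forall x\,\Bigl(\kappa(x)\wedge\bigwedge_{k=1}^{2n}\bigl(P_k(x)\vee\neg P_k(x)\bigr)\ \to\ \theta(x)\Bigr).\label{A3}
\end{align}
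The formula $\varphi_z:=\Gamma\to g$ can be computed from $z$ in logarithmic space. The purpose of \eqref{A1} and \eqref{A2} is to create elements with prescribed labels. Labelling fresh individuals bit by bit is also used by Schubert, Urzyczyn and their coauthors \cite{SUW,SUZ} in lower bounds for fragments with more variables.

\begin{lemma}\label{lem:valid}
If $z\in L$, then $\varphi_z$ is valid.
\end{lemma}

\begin{proof}
Assume that $\Gamma$ holds and $g$ fails at a world $w$, and let $(t,p)\in\IZ_M^2$. By \eqref{A1} there are $w_1\geq w$ and $j\in D_{w_1}$ with $w_1\not\models N_1[j]$. If $w_i\not\models N_i[j]$, then both disjuncts in \eqref{A2} fail for $j$ at $w_i$. So we can pass to a world $w_{i+1}\geq w_i$ at which $N_{i+1}[j]$ fails and whichever of $P_i[j]$ and $\neg P_i[j]$ we like holds. After $2n$ steps we reach a world at which $g$ fails and $j$ has the label $(t,p)$.

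We repeat this for all $M^2$ labels and arrive at a world $v$ at which $g$ fails and every label occurs. Consider the worlds above $v$, and interpret each local atom $a$ by $\alpha_a$. By \eqref{A3} and \eqref{eq:instance} this is an $M$-countermodel, in contradiction to Proposition~\ref{prop:clauses}.
\end{proof}

\begin{lemma}\label{lem:refute}
If $z\notin L$, then $\varphi_z$ fails in a Kripke model with a constant domain.
\end{lemma}

\begin{proof}
Let $W$ be an $M$-countermodel on a tree order. For each $w\in W$ and each local atom $a$ that fails at $w$ we put a new maximal world directly above $w$, an \emph{exit for $a$}. Call the result $W^+$. At an exit for $a$ the true letters are $h$, all global atoms, and the letters that occur unnegated in $\pi_a$. On $W$ the global atoms keep their values, and all other letters are false.

The formula $\pi_a$ holds exactly at the exits for $a$. There is such an exit above $w\in W$ iff $a$ fails at $w$, because atoms are persistent in $W$. So $\alpha_a$ agrees with $a$ on $W$. It is true at all exits, as are the global atoms. By induction, a formula built by $\wedge$ and $\to$ from global atoms and the $\alpha_a$ is true at all exits, and on $W$ it agrees with the corresponding formula in the atoms $a$. Therefore all instances, with $\alpha_a$ in place of $a$, hold throughout $W^+$.

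Now we add the elements. The constant domain is $\IN$. A world is a pair $(w,\lambda)$, where $w\in W^+$ and $\lambda$ assigns to each $j\in\IN$ a bit string of length at most $2n$, which is empty for almost all $j$. We put $(w,\lambda)\leq(w',\lambda')$ if $w\leq w'$ and every $\lambda(j)$ is a prefix of $\lambda'(j)$. Propositional letters are evaluated at $w$, and for $1\leq i\leq2n$ we define
\[\begin{array}{lcl}
(w,\lambda)\models P_i[j] &:\iff& |\lambda(j)|\geq i \text{ and the $i$-th bit of $\lambda(j)$ is } 1,\\
(w,\lambda)\models N_i[j] &:\iff& |\lambda(j)|\geq i \text{ or } w\models g .
\end{array}\]
The projection to $W^+$ is a p-morphism, so it preserves the truth values of propositional formulas. Moreover, $\neg P_i[j]$ holds iff $|\lambda(j)|\geq i$ and the $i$-th bit of $\lambda(j)$ is $0$.

If $g$ fails at $(w,\lambda)$, then $N_1[j]$ fails there for every $j$ with empty $\lambda(j)$. This gives \eqref{A1}. If $N_i[j]$ fails at $(w,\lambda)$, then $w\not\models g$ and $|\lambda(j)|<i$. We can extend $\lambda(j)$ to a string of length $i$ with either last bit, and $N_{i+1}[j]$ fails at both resulting worlds. This gives \eqref{A2}. The premise of \eqref{A3} holds for $j$ only if $j$ has a label that satisfies $\kappa$, so \eqref{A3} follows from \eqref{eq:instance}. Thus $\Gamma$ holds everywhere, while $g$ fails at the least world.
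\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}.1]
We replace the propositional letters of $\varphi_z$ by formulas $\forall x\,P(x)$. Let $\bot^*$ be the conjunction of $\forall x\,P(x)$ over all unary letters $P$ that occur now, and over one new letter. Let $\varphi_z^*$ be obtained by replacing $\bot$ with $\bot^*$.

At a world at which $\bot^*$ holds, all subformulas of $\varphi_z^*$ hold. The remaining worlds of a model form a submodel. By induction, a subformula of $\varphi_z$ holds at a world of this submodel iff its starred version holds there in the whole model. So $\varphi_z^*$ is valid if $z\in L$. If $z\notin L$, then we take the model of Lemma~\ref{lem:refute}, make the new letter false in it, and add a greatest world at which all atoms are true. This model refutes $\varphi_z^*$. Hence $z\in L$ iff $\varphi_z^*\in\Lambda$.
\end{proof}

\subsection{The Upper Bound}

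\begin{proof}[Proof of Theorem~\ref{thm:int}]
The lower bounds have just been proved. For the upper bounds let $\varphi$ be a formula without propositional letters. We use G\"odel's translation, with a variable $E$ that marks the existing elements. It commutes with $\bot$, $\wedge$ and $\vee$, and
\[\begin{array}{ll}
P(x)^\circ:=\Box_1P, & (\psi\to\chi)^\circ:=\Box_1(\psi^\circ\to\chi^\circ),\\
(\forall x\,\psi)^\circ:=\Box_1\Box_2(E\to\psi^\circ),\qquad & (\exists x\,\psi)^\circ:=\Diamond_2(E\wedge\psi^\circ).
\end{array}\]
Consider the product of a rooted preorder and a single cluster, with a valuation in which $E\wedge\Box_1\Box_2(E\to\Box_1E)$ holds at some point over the root. It yields a Kripke model with $D_w:=\{j\mid(w,j)\models E\}$ in which $P$ is interpreted by $\Box_1P$. Every rooted Kripke model arises in this way. By induction, $w\models\psi[j]$ iff $(w,j)\models\psi^\circ$, for $j\in D_w$. So $\varphi$ is not valid iff
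\[ E\wedge\Box_1\Box_2(E\to\Box_1E)\wedge\neg\varphi^\circ \]
is satisfiable in $\Sfour\times\Sfive$. For constant domains we replace $E$ by $\top$. Satisfiability in $\Sfour\times\Sfive$ is in $\EXPSPACE$ by \cite{HK1}, or by Theorem~\ref{thm:products}.
\end{proof}

\subsection{Finite Models}

The model in Lemma~\ref{lem:refute} has infinitely many worlds. This cannot be avoided, because $\PSPACE\neq\EXPSPACE$ and the following holds.

\begin{proposition}
The set of one-variable formulas that hold in all Kripke models with finitely many worlds is $\PSPACE$-complete.
\end{proposition}

\begin{proof}
Hardness follows from \cite{Statman} and the finite model property of propositional logic. Suppose that a formula with $n$ subformulas fails for $j_0$ at $w_0$ in a model on a finite partial order. We select a tree of pairs $(w,D)$ with $D\subseteq D_w$. The root starts with $(w_0,\{j_0\})$, and every other node starts with the set of its parent. At a node with world $w$ we first add to $D$
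\begin{itemize}
\item a witness for each subformula $\exists x\,\psi$ that holds at $w$ and has no witness in $D$ yet,
\item an element for which $\psi$ fails at $w$, for each subformula $\forall x\,\psi$ such that $w$ is maximal among the worlds at which $\forall x\,\psi$ fails.
\end{itemize}
For every other subformula $\forall x\,\psi$ that fails at $w$ we create a child at a maximal world above $w$ at which it fails. For each $j\in D$ and each subformula $\psi\to\chi$ such that both $\psi\to\chi$ and $\psi$ fail for $j$ at $w$, we create a child at a later world at which $\psi[j]$ holds and $\chi[j]$ fails.

The worlds increase strictly along a branch. So each quantified subformula adds at most one element along it, and $|D|\leq n+1$. Each universal subformula, and each pair of an element and an implication, accounts for at most one edge of the branch. Thus height and branching are $O(n^2)$. The tree is a Kripke model in which the subformulas keep their truth values. A machine can guess such a tree together with the truth values, depth first, and check in polynomial space that they are persistent, locally correct, and witnessed at the node or at a child.
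\end{proof}

\section{Numbers in Product Frames}\label{sec:numbers}

In this section and the next one, $d\geq1$ is fixed and $\Box_i\psi$ is to be read as $\psi\wedge\Box_i\psi$. The nesting depth of the modal operators will be bounded in terms of $d$, so this convention costs only a constant factor. It allows us to treat both factors as preorders. We assume that they are generated by the point $(x_0,y_0)$ at which the formula is evaluated.

We call a variable \emph{horizontal} if its value depends only on the first coordinate, and \emph{vertical} if it depends only on the second one. For a variable $v$ the first property is expressed at $(x_0,y_0)$ by
\[ \Box_1\Box_2\bigl((v\to\Box_2v)\wedge(\neg v\to\Box_2\neg v)\bigr), \]
and the second one symmetrically. From now on every unprimed variable is horizontal and every primed variable is vertical. The formulas saying so are tacitly included.

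Let $n\geq1$ and $M_k:=\exp_k(n)$. We store a number in $\IZ_{M_{k+1}}$ as a list of binary digits whose places are numbers in $\IZ_{M_k}$. This idea goes back to Stockmeyer \cite{Stockmeyer}. Comparing a number in one factor with a number in the other one is the method of \cite{GJL}. We use the variables $\lev_1,\ldots,\lev_d$, $\bit_0,\ldots,\bit_{n-1}$, $\dig$ and $\car$, and their primed copies. A \emph{$k$-successor} of a point $x$ of the first factor is a point above $x$ at which $\lev_k$ holds.

\begin{definition}[Values]
Every point of the first factor has a \emph{$1$-value} in $\IZ_{M_1}$, which is spelled by the variables $\bit_i$. For $1\leq k<d$ a point \emph{has a $(k+1)$-value} if the following conditions are satisfied.
\begin{enumerate}
\item All its $k$-successors have a $k$-value, and every $i\in\IZ_{M_k}$ occurs as such a value.
\item All its $k$-successors with the $k$-value $i$ give the same truth value $a_i$ to $\dig$ and the same truth value $r_i$ to $\car$.
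\item $r_0=1$, and $r_{i+1}=r_i\wedge a_i$ for $i+1<M_k$.
\end{enumerate}
The $(k+1)$-value is then $\sum_ia_i2^i\in\IZ_{M_{k+1}}$. In the second factor values are defined in the same way from the primed variables.
\end{definition}

Thus $r_i$ is the carry that arrives at place $i$ when $1$ is added. We abbreviate $\Box_1(\lev_k\to\psi)$ by $[k]_1\psi$ and $\Box_2(\lev'_k\to\psi)$ by $[k]_2\psi$, and we write $\langle k\rangle_1$ and $\langle k\rangle_2$ for the dual operators. Let $\eq_1$, $\suc_1$, $\zero_1$ and $\zero'_1$ be Boolean formulas of polynomial size with the meanings stated in the next lemma. With $\oplus$ for the exclusive or, we define
\begin{align*}
\zero_{k+1}&:=[k]_1\neg\dig,\qquad\qquad \zero'_{k+1}:=[k]_2\neg\dig',\\
\suc_{k+1}&:=[k]_1[k]_2\bigl(\eq_k\to(\dig'\leftrightarrow\dig\oplus\car)\bigr),\\
\eq_{k+1}&:=[k]_1\langle k\rangle_2\,\eq_k\ \wedge\ [k]_2\langle k\rangle_1\,\eq_k\\
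&\qquad\wedge\ \langle k\rangle_1(\zero_k\wedge\car)\ \wedge\ [k]_1\langle k\rangle_2\,\suc_k\\
&\qquad\wedge\ [k]_1[k]_2\bigl(\eq_k\to(\dig\leftrightarrow\dig')\wedge(\car\leftrightarrow\car')\bigr)\\
&\qquad\wedge\ [k]_1[k]_2\bigl(\suc_k\wedge\neg\zero'_k\to(\car'\leftrightarrow\car\wedge\dig)\bigr).
\end{align*}
For fixed $d$ these formulas have polynomial size in $n$.

\begin{lemma}\label{lem:numbers}
Let $1\leq k\leq d$. The formula $\eq_k$ holds at $(x,y)$ iff $x$ and $y$ have $k$-values and these are equal. If $x$ and $y$ have the $k$-values $i$ and $i'$, then at $(x,y)$ the formula $\suc_k$ holds iff $i'=i+1$ in $\IZ_{M_k}$, the formula $\zero_k$ holds iff $i=0$, and $\zero'_k$ holds iff $i'=0$.
\end{lemma}

\begin{proof}
We use induction on $k$. Suppose that $\eq_{k+1}$ holds at $(x,y)$. By its first line all $k$-successors of $x$ and of $y$ have $k$-values, and the same set of values occurs on both sides. By the second line this set contains $0$ and is closed under adding $1$, so it is $\IZ_{M_k}$. By the third line any $k$-successor of $x$ and any $k$-successor of $y$ with the same value carry the same digit and the same carry. As every value occurs on both sides, digit and carry depend only on the value. The second and the fourth line now give the conditions on the $r_i$. So $x$ and $y$ have the same $(k+1)$-value. The converse is checked line by line. The claims on $\zero_{k+1}$ and $\zero'_{k+1}$ are immediate, and $\suc_{k+1}$ states the rule for adding $1$ in binary.
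\end{proof}

We need pairs of numbers. So we take two disjoint copies of all variables except $\lev_d$ and $\lev'_d$, and we distinguish the resulting formulas by the superscripts $1$ and $2$. Let $M:=M_d$. A point that has a $d$-value $t$ for the first copy and a $d$-value $p$ for the second one \emph{has the position} $(t,p)$. For $\delta,\varepsilon\in\{0,1\}$ let $\step^{\delta\varepsilon}$ be the conjunction of $\eq_d^1$ or $\suc_d^1$, according as $\delta$ is $0$ or $1$, and of $\eq_d^2$ or $\suc_d^2$, according as $\varepsilon$ is $0$ or $1$. If $x$ and $y$ have positions, then this formula says at $(x,y)$ that the position of $y$ is that of $x$ plus $(\delta,\varepsilon)$. We define
\begin{align*}
\grid:={}&[d]_1\langle d\rangle_2\,\step^{00}\ \wedge\ [d]_2\langle d\rangle_1\,\step^{00}\ \wedge\ \langle d\rangle_1(\zero_d^1\wedge\zero_d^2)\\
&\wedge\ [d]_1\langle d\rangle_2\,\step^{10}\ \wedge\ [d]_1\langle d\rangle_2\,\step^{01}.
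\end{align*}
The argument used for the first two lines of $\eq_{k+1}$ proves the following lemma.

\begin{lemma}\label{lem:grid}
The formula $\grid$ holds at $(x_0,y_0)$ iff all $d$-successors of $x_0$ and of $y_0$ have positions and every pair in $\IZ_M^2$ occurs as a position on both sides.
\end{lemma}

Next we describe the intended frames. For $i\in\IZ_{M_k}$ we define a finite tree order $B_k(i)$ whose root satisfies $\lev_k$ and has the $k$-value $i$. The tree $B_1(i)$ is a single point. In $B_{k+1}(i)$ the subtrees of the root are the trees $B_k(j)$ for $j\in\IZ_{M_k}$, and the root of $B_k(j)$ carries the digit $a_j$ and the carry $r_j$ of $i$. No other variables are made true. We obtain $B(t,p)$ by identifying the roots of $B_d(t)$, for the first copy of the variables, and $B_d(p)$, for the second copy.

Let $V$ consist of a new root below disjoint copies of all trees $B(t,p)$. It has depth $d+1$. Let $V^\circ$ be obtained from $V$ by making each parent of leaves one cluster together with its children. The $d$-successors of the root do not change, nor do the $k$-successors of a point that satisfies $\lev_{k+1}$. So all positions are preserved, and $V^\circ$ is a finite preorder of depth $d$. In the second factor we use it with the primed variables.

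\section{Lower Bounds for the Products}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}.2(a)]
The following problem is $d$-$\NEXPTIME$-hard. Given $n$ in unary, a set $R$ of tiles, a tile $\rho_0\in R$ and relations $H_1,H_2\subseteq R\times R$, is there a map from $\IZ_M^2$ to $R$, where $M=\exp_d(n)$, that sends $(0,0)$ to $\rho_0$ and sends neighbours in direction $i$ to a pair in $H_i$? See \cite[Section 6.1]{BGG}. The initial word used there can be stored in the tiles.

For each tile we take variables $\rho$ and $\rho'$. The formula is the conjunction of $\grid$, a formula saying that each $d$-successor of $x_0$ satisfies exactly one variable $\rho$, the formula $[d]_1(\zero_d^1\wedge\zero_d^2\to\rho_0)$, and $[d]_1[d]_2$ applied to each of
\[ \step^{00}\to\bigwedge_{\rho\in R}(\rho\leftrightarrow\rho'),\qquad
\step^{10}\to\!\!\bigvee_{(\rho,\sigma)\in H_1}\!\!(\rho\wedge\sigma'),\qquad
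\step^{01}\to\!\!\bigvee_{(\rho,\sigma)\in H_2}\!\!(\rho\wedge\sigma'). \]
In any model every position occurs on both sides, by Lemma~\ref{lem:grid}. So the first of these formulas makes the tile of a $d$-successor depend only on its position, and the resulting map is a solution. Conversely, a solution gives a model on $V^\circ\times V^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}.2(b)]
Let $L\in d\text{-}\EXPSPACE$, let $z$ be a string, and take $n$ and the clause system from Proposition~\ref{prop:clauses}. We use further horizontal variables: the global atoms, a variable $q_A$ for each name $A$, and a variable $m$ that marks the worlds of the countermodel. Schemata are translated by
\[\begin{array}{ll}
A(t-\delta,p-\varepsilon)^*:=\neg\langle d\rangle_1(q_A\wedge\step^{\delta\varepsilon}),\quad & b^*:=\Box_1(m\to b)\ \text{ for global } b,\\
(\psi\to\chi)^*:=\Box_1\bigl(m\to(\psi^*\to\chi^*)\bigr), & (\psi\wedge\chi)^*:=\psi^*\wedge\chi^*.
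\end{array}\]
Let $\kappa^*$ express the condition $\kappa$ by means of the two copies of $\zero'_d$. We define
\[ \psi_z:=\grid\wedge m\wedge\neg g\wedge\bigwedge_{(\kappa,\theta)}\Box_1[d]_2(m\wedge\kappa^*\to\theta^*). \]

Consider any model in which $\grid\wedge m$ holds at $(x_0,y_0)$. By an \emph{exit for $A(t,p)$} we now mean a $d$-successor of $x_0$ that satisfies $q_A$ and has the position $(t,p)$. Let $W$ be the set of points of the first factor that satisfy $m$. We make a local atom true at $w\in W$ iff there is no exit for it above $w$, and we interpret a global atom $b$ by $b^*$. This is a propositional Kripke model. Let $y$ be a $d$-successor of $y_0$ with the position $(t,p)$. By Lemma~\ref{lem:numbers} and induction on $\theta$,
\begin{equation}\label{eq:translation}
(w,y)\models\theta^*\iff\text{the instance of $\theta$ for $(t,p)$ holds at $w$ in $W$}.
\end{equation}
All positions occur in the second factor. So, if $\psi_z$ is satisfiable in a product of transitive frames, then $W$ is an $M$-countermodel, and $z\notin L$.

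Conversely, let $z\notin L$, and let $W$ be an $M$-countermodel on a finite tree order. We make $m$ true exactly on $W$ and keep the global atoms. Directly above the root we attach a copy of every tree $B(t,p)$. For each $w\in W$ and each local atom $A(t,p)$ that fails at $w$ we attach a further copy of $B(t,p)$ directly above $w$ and make $q_A$ true at its root. The result is a finite tree order. In its product with $V^\circ$ the formula $\grid$ holds by Lemma~\ref{lem:grid}, and the Kripke model defined above is the given one. By \eqref{eq:translation} the formula $\psi_z$ holds at the pair of roots.

We have reduced the complement of $L$ to satisfiability, and $d$-$\EXPSPACE$ is closed under complements.
\end{proof}

\section{Trees and Tableaux}\label{sec:tableaux}

From here on $\Box_1$ and $\Box_2$ have their ordinary meaning again.

\subsection{From Clusters to Trees}

\begin{lemma}\label{lem:flatten}
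Let $Y\in\{\Kfour,\Sfour\}$ and $d<\infty$. Let $\mathcal{C}$ be one of the classes $\Kfour_c$ and $\Sfour_c$, where $c\leq\infty$, or $\Trees_c$, where $c<\infty$. Then satisfiability in $\mathcal{C}\times Y_d$ reduces in polynomial time to satisfiability in $\mathcal{C}\times\Trees_d$.
\end{lemma}

\begin{proof}
Consider a tree $U\in\Trees_d$ in which some leaves other than the root are marked $\pt$ and some of the other nodes are marked $\refl$. We define a frame $G(U)$ on the nodes marked $\pt$. In it $y$ sees $z$ iff the parent of $z$ is a proper descendant of the parent of $y$, or both have the same parent and this parent is marked $\refl$. The frame $G(U)$ is transitive and has depth at most $d$. It is reflexive if all parents are marked $\refl$.

Every rooted frame $G\in Y_d$ is a p-morphic image of such a frame. As inner nodes of $U$ we take the strictly increasing chains of clusters of $G$ that start with the cluster of the root, ordered by extension. To each chain we attach the points of its last cluster as leaves marked $\pt$, and we mark the chain $\refl$ if these points are reflexive. Mapping each leaf to the point it came from is a p-morphism. So we may restrict the second factor to frames of the form $G(U)$.

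Let $\varphi$ be given. We introduce variables $\val_\psi$ and $\all_\psi$ for $\psi\in\subf(\varphi)$ and put
\[ \eta_\psi:=(\refl\to\Box_2\,\all_\psi)\wedge\Box_2(\neg\pt\to\all_\psi). \]
Let $\chi$ be the conjunction of the following formulas:
\begin{itemize}
\item $v\to\Box_1v$ and $\neg v\to\Box_1\neg v$ for $v\in\{\pt,\refl\}$, the formula $\pt\to\Box_2\bot$, and, if $Y=\Sfour$, the formula $\neg\pt\to\refl$;
\item $\pt\to(\val_\psi\leftrightarrow\tilde\psi)$ for each subformula $\psi$ that does not begin with $\Box_2$, where $\tilde\psi$ arises from $\psi$ by replacing its immediate subformulas $\xi$, if any, with $\val_\xi$;
\item $\all_\psi\leftrightarrow\bigl((\pt\wedge\val_\psi)\vee(\neg\pt\wedge\Box_2\,\all_\psi)\bigr)$ for each subformula $\psi$;
\item $\eta_\psi\to\Box_2(\pt\to\val_{\Box_2\psi})$ and $\neg\eta_\psi\to\Box_2(\pt\to\neg\val_{\Box_2\psi})$ for each subformula $\Box_2\psi$.
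\end{itemize}
Let $e:=c$ if $\mathcal{C}=\Trees_c$, and $e:=1$ otherwise. The new formula is
\[ \varphi':=\neg\pt\wedge\Diamond_2(\pt\wedge\val_\varphi)\wedge\bigwedge_{i\leq e}\bigwedge_{k\leq d}\Box_1^i\Box_2^k\chi . \]

If $\varphi'$ holds at a point of $F\times U$, then $\chi$ holds throughout the generated subframe, and the marks do not depend on the first coordinate. The variable $\all_\psi$ holds at a node iff $\val_\psi$ holds at all nodes marked $\pt$ in its subtree. Hence $\eta_\psi$ holds at the parent of a node $y$ marked $\pt$ iff $\val_\psi$ holds at all successors of $y$ in $G(U)$. By induction $\val_\psi$ agrees with $\psi$ on $F\times G(U)$, so $\varphi$ is satisfiable in $\mathcal{C}\times Y_d$. Conversely, take a model of $\varphi$ on $F\times G$ and the tree $U$ constructed from $G$. Giving $\val_\psi$ and $\all_\psi$ the meanings just stated, we obtain a model of $\varphi'$ on $F\times U$.
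\end{proof}

The nesting depth of $\Box_1$ in $\varphi'$ is bounded by a constant. So, by writing $\psi\wedge\Box_1\psi$ for $\Box_1\psi$, we can pass on from $\Sfour_\infty\times\Trees_d$ to $\Kfour_\infty\times\Trees_d$. If $c$ is finite, then we can apply the lemma once more with the factors exchanged. It therefore remains to decide satisfiability in $\Kfour_\infty\times\Trees_d$ and in $\Trees_c\times\Trees_d$.

\subsection{Tableaux and Models}

Let $\mathcal{X}$ be the class of all frames or the class of all transitive frames. Fix a formula $\varphi$ with $n$ subformulas that has $\Box_2^{d+1}\bot$ as a conjunct. Adding this conjunct does not affect satisfiability in $\mathcal{X}\times\Trees_d$. The states below are trees of types, as in the quasimodels of \cite{book}. For $d=1$ they play the role of the tableau-clouds of \cite{HK1}.

\begin{definition}[Types and States]
A \emph{type} is a set $\tau\subseteq\subf(\varphi)$ that does not contain $\bot$ and respects $\neg$ and $\wedge$. We write $\tau\preccurlyeq\tau'$ if $\Box_1\psi\in\tau$ implies $\psi\in\tau'$ and, in case $\mathcal{X}$ is the class of transitive frames, also $\Box_1\psi\in\tau'$.

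Let $S_{-1}:=\emptyset$. For $0\leq k\leq d$ the set $S_k$ of \emph{$k$-states} consists of the pairs $(\tau,A)$ of a type $\tau$ and a set $A\subseteq S_{k-1}$ such that, for all $\Box_2\psi\in\subf(\varphi)$,
\[ \Box_2\psi\in\tau\iff\psi\text{ belongs to the type of every member of } A . \]
The members of $A$ are the \emph{children} of $(\tau,A)$. For $k$-states we write $(\tau,A)\preccurlyeq(\tau',A')$ if $\tau\preccurlyeq\tau'$, every $a\in A$ has some $a'\in A'$ with $a\preccurlyeq a'$, and every $a'\in A'$ has some $a\in A$ with $a\preccurlyeq a'$.
\end{definition}

If $\mathcal{X}$ is the class of transitive frames, then all these relations are transitive.

\begin{definition}[Tableaux]
A \emph{path} in $s\in S_d$ is a nonempty sequence that starts with $s$ and in which each further entry is a child of the previous one. Its type is the type of its last entry. Paths of equal length are compared by $\preccurlyeq$ entry by entry. A \emph{demand} of $s$ is a pair $(\pi,\psi)$, where $\pi$ is a path in $s$ and $\Box_1\psi$ is a subformula that does not belong to the type of $\pi$. A state $s'\in S_d$ \emph{meets} this demand if there is a path $\pi'$ in $s'$ with $\pi\preccurlyeq\pi'$ whose type does not contain $\psi$. A \emph{tableau} is a set $\mathfrak{T}\subseteq S_d$ such that every demand of a member of $\mathfrak{T}$ is met by a member of $\mathfrak{T}$.
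\end{definition}

Note that $s\preccurlyeq s'$ whenever $s'$ meets a demand of $s$.

\begin{proposition}\label{prop:tableau}
The formula $\varphi$ is satisfiable in $\mathcal{X}\times\Trees_d$ iff some tableau has a member whose type contains $\varphi$.
\end{proposition}

\begin{proof}
Suppose that $\varphi$ holds at $(x_0,y_0)$, where we may assume that $y_0$ is the root of the tree. For a node $y$ at distance $d-k$ from $y_0$ we define a $k$-state $s(x,y)$. Its type is the set of subformulas true at $(x,y)$, and its children are the states $s(x,y')$ for the children $y'$ of $y$. By induction on $k$, $xR_1x'$ implies $s(x,y)\preccurlyeq s(x',y)$. Every path in $s(x,y_0)$ comes from a sequence of nodes that starts with $y_0$ and ends with some node $y$. If $\Box_1\psi$ fails at $(x,y)$, then $\psi$ fails at some $(x',y)$ with $xR_1x'$, and $s(x',y_0)$ meets the corresponding demand. So the states $s(x,y_0)$ form a tableau.

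Conversely, let $\mathfrak{T}$ be a tableau, and let $W$ be the set of paths in its members. Let $R_1$ be the relation $\preccurlyeq$ on $W$, and let $R_2$ relate each path to its extensions by one entry. We check the conditions of Lemma~\ref{lem:GS}. If $\pi\preccurlyeq\pi'$, then every extension $\pi a$ satisfies $\pi a\preccurlyeq\pi'a'$ for some extension $\pi'a'$, and every extension $\pi'a'$ satisfies this for some extension $\pi a$. Furthermore, $\pi a\preccurlyeq\pi'a'$ implies $\pi\preccurlyeq\pi'$. These three facts give the confluence condition and the two inclusions of $R_1\circ R_2=R_2\circ R_1$.

We make a variable true at a path iff it belongs to its type. By induction the same then holds for all subformulas. For $\Box_2$ this is the condition on states. For $\Box_1$ one direction follows from the definition of $\preccurlyeq$ on types, and the other one holds because all demands are met. So $\varphi$ is true at some point of $W$. By Lemma~\ref{lem:GS} it is true at a point $(x,y)$ of a product whose first factor is in $\mathcal{X}$. Because of the conjunct $\Box_2^{d+1}\bot$, unravelling the second factor from $y$ gives a tree in $\Trees_d$.
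\end{proof}

\section{The Algorithms}\label{sec:algorithms}

Let $N:=\exp_d(n+d)$. From $|S_k|\leq2^n\cdot2^{|S_{k-1}|}$ we get $|S_k|\leq\exp_{k+1}(n+k)$ by induction. So $|S_k|\leq N$ for all $k<d$, and there are at most $N$ types. The sets $S_k$ for $k<d$ and the relations $\preccurlyeq$ on them can be tabulated in time polynomial in $N$. A $d$-state is stored in $n+N$ bits and has at most
\[ \Delta:=n\,(N+1)^d \]
demands. Whether one $d$-state meets a demand of another one can be checked in time polynomial in $N$.

\subsection{Two Factors of Finite Depth}

\begin{proposition}\label{prop:nexp}
For fixed finite $c,d\geq1$, satisfiability in $\Trees_c\times\Trees_d$ is in $d$-$\NEXPTIME$.
\end{proposition}

\begin{proof}
We add the conjunct $\Box_1^{c+1}\bot$ to $\varphi$ and let $\mathcal{X}$ be the class of all frames. By unravelling, it suffices to decide satisfiability in $\mathcal{X}\times\Trees_d$. Consider a tableau with a member whose type contains $\varphi$. Starting from this member, we repeatedly select for each demand one member that meets it. The type of a state selected in round $i\leq c$ contains $\Box_1^{c+1-i}\bot$. So a state selected in round $c$ has no $\preccurlyeq$-successor, and being a member of a tableau it has no demands. The selected states therefore form a tableau with at most $(c+1)\Delta^c$ members. Such a tableau can be guessed and verified in time polynomial in $N$.
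\end{proof}

\subsection{One Factor of Unbounded Depth}

Now let $\mathcal{X}$ be the class of transitive frames. In a sequence $s_0\preccurlyeq s_1\preccurlyeq\ldots$ we call the step from $s_i$ to $s_{i+1}$ \emph{reversible} if $s_{i+1}\preccurlyeq s_i$. The next lemma is essentially the bound on chain lengths in \cite[Section 4.2]{HK1}. We include a short proof.

\begin{lemma}\label{lem:chain}
Let $\preccurlyeq$ be a transitive relation on a finite set $S$. For $A\subseteq S$ let ${\uparrow}A$ be the set of all $b$ such that $a\preccurlyeq b$ for some $a\in A$. If $A_0,\ldots,A_l$ are subsets of $S$ with $A_{i+1}\subseteq{\uparrow}A_i$ for all $i<l$, then $A_i\not\subseteq{\uparrow}A_{i+1}$ holds for at most $2|S|$ indices $i$.
\end{lemma}

\begin{proof}
Put $\hat A:=A\cup{\uparrow}A$. By transitivity, $\hat A_0\supseteq{\uparrow}A_0\supseteq\hat A_1\supseteq{\uparrow}A_1\supseteq\ldots$, and at most $|S|$ of these inclusions are proper. If $A_i\not\subseteq{\uparrow}A_{i+1}$, then one of the three inclusions between $\hat A_i$ and ${\uparrow}A_{i+1}$ is proper. Each inclusion is counted in this way for at most two indices $i$.
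\end{proof}

A step between $d$-states fails to be reversible only if one of the three conditions in the definition of $\preccurlyeq$ fails in the backward direction. We apply the lemma to the singletons of the types, to the sets of children, and to the sets of children in reverse order with the converse relation. It follows that an increasing sequence of $d$-states has at most $6N$ steps that are not reversible.

\begin{proposition}\label{prop:expspace}
For fixed finite $d\geq1$, satisfiability in $\Kfour_\infty\times\Trees_d$ is in $d$-$\EXPSPACE$.
\end{proposition}

\begin{proof}
We describe the search for a tableau as a game between two players, Builder and Challenger. A position is a sequence $s_0\preccurlyeq\ldots\preccurlyeq s_l$ of $d$-states. If $s_l$ has no demand, then Builder wins. Otherwise Challenger chooses a demand of $s_l$. If one of $s_0,\ldots,s_l$ meets it, then Builder wins. If not, then Builder has to append a state $s_{l+1}$ that meets it, and he loses if there is none.

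First we bound the length of a play. The \emph{signature} of a demand $(\pi,\psi)$ consists of $\psi$ and the sequence $\pi$ without its first entry. There are at most $\Delta$ signatures. Suppose that the demands chosen at $s_i$ and at $s_l$, where $i<l$, have the same signature, and that all steps between $s_i$ and $s_l$ are reversible. Then $s_l\preccurlyeq s_i\preccurlyeq s_{i+1}$. So the path in $s_{i+1}$ that meets the first demand also meets the second one, and the play ends at $s_l$. Hence every position has at most $(6N+1)\Delta+1$ entries.

If $s_0$ belongs to a tableau, then Builder can always answer within this tableau, and so he wins from $s_0$. Conversely, if he has a winning strategy from $s_0$, then the states that occur in the plays following this strategy form a tableau. By Proposition~\ref{prop:tableau}, $\varphi$ is satisfiable iff Builder wins from some state whose type contains $\varphi$. A depth-first evaluation of the game stores one position and one demand for each of its entries. This takes space polynomial in $N$.
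\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:products}]
The lower bounds are cases of Theorem~\ref{thm:lower}.2. The upper bounds follow from Lemma~\ref{lem:flatten}, the remark after it, and Propositions~\ref{prop:nexp} and~\ref{prop:expspace}.
\end{proof}

\end{document}
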